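\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,float,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\norm}{\trianglelefteq}
\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\set}{set}

\title[A Short Proof of Semi-Simplicity]{A Short Proof of Semi-Simplicity for\\ Higher Rank Acylindricity}
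\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balasubramanya and Fern\'os proved that a finitely generated group acting (AU-)acylindrically on a finite product of hyperbolic spaces, with general type factors, is virtually isomorphic to a canonical direct product of strongly irreducible groups, and that the decomposition passes to the (outer) automorphism group. We give a short proof whose only substantial outside input is Gromov's classification of actions. It needs no essential cores, no random walks and no finite generation. The factors are written down as quasi-centralizers, which also shows that the subgroup of minimal index carrying the decomposition is unique.
\end{abstract}

\maketitle

\noindent\textbf{Standing notation:} The following symbols keep their meaning throughout.

\begin{table}[H]
\centering
\begin{tabular}{|c|c|}
\hline
$X$, $X_i$ & complete separable geodesic hyperbolic spaces\\ \hline
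$\X=\prod_{i=1}^D X_i$ & their product, $D\geq 1$, with the $\ell^\infty$-metric\\ \hline
$\Aut\X$ & maps of $\X$ that permute the factors by isometries\\ \hline
$\G_0\norm\G$ & finite index subgroup preserving each factor\\ \hline
$K^0$ & $K\cap\G_0$, for $K\leq\G$\\ \hline
$\A\norm\G$ & amenable radical\\ \hline
$\set_\e(x,y)$ & elements moving both $x$ and $y$ by at most $\e$\\ \hline
\end{tabular}
\caption{Standing notation}
\end{table}

\tableofcontents

\section{Introduction}

A lattice in a center-free semi-simple Lie group without compact factors is virtually a product of irreducible lattices. In \cite{BF24}, Balasubramanya and Fern\'os extended this picture to groups acting (AU-)acylindrically on finite products of hyperbolic spaces. Their class includes the acylindrically hyperbolic groups and the $S$-arithmetic lattices with rank-1 factors. Their main theorem is a canonical product decomposition for its finitely generated members.

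The proof in \cite{BF24} first modifies each factor. It constructs an essential core from the axes of loxodromic elements, using quasi-tree approximations and the density of loxodromic fixed points, and then collapses the isometries of bounded displacement. Finiteness of the amenable radical is derived from the existence of regular elements, which comes from the random walk theorem of Maher and Tiozzo \cite{MT}. The action is transferred to the quotient by the radical through an induced representation. Finally, finite generation is used to make the decomposition characteristic. This is the only written proof we know. The authors have since begun to reorganize their work \cite{BF25}, deferring the decomposition to an announced second part, which we have not seen.

We show that all of these steps can be dropped. Whether a normal subgroup is bounded on a factor can be read on the original space, and this is enough to prove that the radical is finite and that a finite index subgroup has at most $D$ infinite direct factors. The radical is removed by passing to its orbit space. The rest is group theory. In the quotient by the radical, take a finite index subgroup $H_1\times\dots\times H_F$ with as many factors as possible, and enlarge $H_j$ to
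\[
\G_j=\{g : g \text{ centralizes a finite index subgroup of } H_i \text{ for every } i\neq j\}.
\]
The product of the $\G_j$ turns out to contain every finite index subgroup that is a product of strongly irreducible groups. It is therefore characteristic, of minimal index and unique, all for the same reason.

Several of the ingredients have a history. The plan of bounding the number of direct factors by $D$ and then maximizing it is that of \cite{BF24}, as is the removal of bounded factors in Proposition~\ref{prop:partition}. Lemmas~\ref{lem:rank1} and~\ref{lem:support} are versions of familiar rank-1 arguments; compare \cite[Lemma 7.1]{Osin}, \cite[Lemma 4.20]{ABO} and \cite[Section 8]{BF24}. For quotients by finite normal subgroups in rank-1, see \cite[Proposition 7.12]{BeF}. Quasi-centralizers were used by Caprace, Reid and Willis \cite[Sections 3 and 4]{CRW} to organize virtual direct factors into a Boolean algebra, and Theorem~\ref{thm:algebra} is closely related to the case where that algebra is finite. That centralizers split along direct products is a classical observation. Cumplido and Paris \cite[Section 4]{CP} use it much as we do, to compare virtual decompositions of Artin groups; see also \cite{CdlH} for groups with trivial center. What we add is the short route through these ideas, with every step proved here, and the sharper conclusion it gives.

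\section{Main Theorem}

We first fix the algebraic terms. The geometric ones are recalled in Section~\ref{sec:basics}. A non-trivial group is \emph{irreducible} if it is not the direct product of two non-trivial subgroups. An infinite group is \emph{strongly irreducible} if its finite index subgroups and its quotients by finite normal subgroups are irreducible.

\begin{defn}\label{def:canonical}
A decomposition $\Lambda=\Lambda_1\times\dots\times\Lambda_F$ into infinite irreducible subgroups is \emph{canonical} if, up to order, it is the only decomposition of $\Lambda$ into irreducible subgroups. It is \emph{strongly canonical} if the following also holds. Whenever $L\leq\Lambda$ has finite index and $\varphi\colon L\to K_1\times\dots\times K_m$ is a surjection with finite kernel onto a product of strongly irreducible groups, we have $m=F$ and, after reordering, $K_j=\varphi(\Lambda_j\cap L)$.
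\end{defn}

This is \cite[Definition 9.3]{BF24}, with the conditions on $\varphi$ and on the competing factors made explicit. Some such condition is needed, since factors can always be merged. Theorem~\ref{thm:algebra}(1) treats arbitrary competing factors as well.

For a finite normal subgroup $A\norm\G$, let $\X_A$ be the product of the spaces $A_i\backslash X_i$, where $A_i$ is the stabilizer of $X_i$ in $A$, and $X_i$ runs over one factor from each $A$-orbit of factors. These spaces are hyperbolic by Lemma~\ref{lem:quotient}. If $A$ is trivial, then $\X_A=\X$.

\begin{thmA}[Canonical product decomposition]\label{thm:main}
Let $\G\to\Aut\X$ be (AU-)acylindrical with general type factors. Then the amenable radical $\A$ is finite, and $\G/\A$ has a characteristic subgroup $\G'$ of finite index with the following properties.
\begin{enumerate}
\item There is a strongly canonical decomposition $\G'=\G_1\times\dots\times\G_F$ into strongly irreducible groups. The factors of $\X_\A$ are partitioned into $F$ non-empty sets, and $\G_j$ acts (AU-)acylindrically, with general type factors, on the product over the $j$th set.
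\item The inclusions
\[
\prod_{j=1}^F\Aut(\G_j)\norm\Aut(\G')\quad\text{and}\quad\prod_{j=1}^F\Out(\G_j)\norm\Out(\G')
\]
have index at most $F!$.
\item We have $1\leq F\leq D$. Every decomposition of a finite index subgroup of $\G/\A$ into strongly irreducible groups has exactly $F$ factors.
\item Every finite index subgroup of $\G/\A$ with such a decomposition lies in $\G'$. In particular, $\G'$ is the unique one of minimal index.
\end{enumerate}
\end{thmA}

The notation ``(AU-)'' means that the statement holds for acylindrical actions and, separately, for AU-acylindrical ones.

Theorem~\ref{thm:main} contains \cite[Theorem A]{BF24}. There $\G$ is assumed to be finitely generated, and the subgroups $\G'$ of minimal index are shown to be finite in number. That statement asks for an action of each $\G_j$ on a product of spaces associated to $\X$. These are collapsed essential cores in \cite{BF24}, and quotients of the original factors by finite groups here.

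\medskip
\noindent\textbf{Structure of the paper:} Section~\ref{sec:basics} collects definitions. Section~\ref{sec:rank1} states Gromov's classification and the one consequence we need. Section~\ref{sec:higher} bounds the number of direct factors and removes the radical. Section~\ref{sec:canonical} contains the group theory and concludes the proof of Theorem~\ref{thm:main}.

\section{Metric Basics}\label{sec:basics}

\subsection{Hyperbolic spaces}
Write $\gp{x}{y}{o}=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$. A geodesic space is hyperbolic if and only if, for some (equivalently, every) base point $o$, there is a $\delta\geq0$ such that
\begin{equation}\label{eq:hyp}
\gp{x}{z}{o}\geq\min\{\gp{x}{y}{o},\gp{y}{z}{o}\}-\delta\qquad\text{for all }x,y,z.
\end{equation}
See \cite[Chapter 1]{CDP} or \cite[III.H.1.20--1.22]{BH}.

An action on $X$ is of \emph{general type} if the group contains two loxodromics $g,h$ with no common fixed point in $\partial X$. In terms of an orbit, $n\mapsto g^no$ and $n\mapsto h^no$ are quasi-isometric embeddings of $\Z$, and $\gp{g^no}{h^mo}{o}$ is bounded over $n,m\in\Z$. Taking powers shows that finite index subgroups inherit this property.

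\subsection{Products and acylindricity}
Give $Z=X_1\sqcup\dots\sqcup X_D$ the metric in which different factors are at infinite distance. An action $\G\to\Aut\X$ is the same as an isometric action on $Z$, a point of $\X$ being a subset of $Z$ that meets each $X_i$ once. The action has \emph{general type factors} if $\G_0$ is of general type on every $X_i$.

\begin{defn}
An isometric action is \emph{AU-acylindrical} if for each $\e>0$ there is an $R(\e)$ such that $\set_\e(x,y)$ is finite whenever $d(x,y)\geq R(\e)$. It is \emph{acylindrical} if $R(\e)$ can be chosen so that these cardinalities have a bound depending only on $\e$.
\end{defn}

All $\ell^p$-metrics on $\X$ are bi-Lipschitz equivalent, so using the $\ell^\infty$-metric does not affect either notion.

\section{Normal Subgroups in Rank-1}\label{sec:rank1}

For an action $H\to\Isom X$, let $\Phi(H)$ be the union of the finite $H$-orbits in $\partial X$. We use Gromov's classification in the following form, together with the ping-pong lemma. The space need not be proper.

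\begin{theorem}[{\cite[3.1 and 8.2]{Gro}, \cite[Proposition 3.1]{CCMT}}]\label{thm:gromov}
Let $H\to\Isom X$ have unbounded orbits. If the action is of general type, then $\Phi(H)$ is empty and $H$ contains a non-abelian free group. Otherwise $\Phi(H)$ consists of one or two points.
\end{theorem}

\begin{lemma}\label{lem:rank1}
Let $H\to\Isom X$ be of general type, and let $K\norm H$ have unbounded orbits. Then $K$ is of general type, and its centralizer in $H$ has bounded orbits.
\end{lemma}

\begin{proof}
The set $\Phi(K)$ is finite, and it is $H$-invariant because $K$ is normal. Hence $\Phi(K)\subset\Phi(H)=\varnothing$, and $K$ is of general type. The centralizer of $K$ is also normal in $H$, and it fixes the attracting point of any loxodromic in $K$. So it is not of general type, and by the first assertion its orbits are bounded.
\end{proof}

\section{Normal Subgroups in Higher Rank}\label{sec:higher}

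In this section $\G\to\Aut\X$ is (AU-)acylindrical with general type factors.

\subsection{Counting direct factors}
For $K\leq\G$, let $I(K)$ be the set of indices $i$ such that $K^0=K\cap\G_0$ has unbounded orbits in $X_i$.

\begin{lemma}\label{lem:support}
Let $H\leq\G$ have finite index and let $K\norm H$ be infinite. Then $I(K)\neq\varnothing$, and $K^0$ is of general type on $X_i$ for each $i\in I(K)$. In particular, $\A$ is finite.
\end{lemma}

\begin{proof}
Suppose that $I(K)=\varnothing$. Then $K^0$, and hence $K$, has bounded orbits in $\X$. Fix $x\in\X$ and $\e>\diam Kx$. Since $Hx$ is unbounded, there is an $h\in H$ with $d(x,hx)\geq R(\e)$. The orbit $Khx=hKx$ also has diameter less than $\e$. So $K$ lies in the finite set $\set_\e(x,hx)$, a contradiction.

The second assertion is Lemma~\ref{lem:rank1} for $K^0\norm H^0$. It follows that every infinite normal subgroup of $\G$ contains a non-abelian free group, so $\A$ is finite.
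\end{proof}

\begin{prop}\label{prop:partition}
Let $H=H_1\times\dots\times H_m$ have finite index in $\G$, with each $H_j$ infinite. Then $I(H_1),\dots,I(H_m)$ partition $\{1,\dots,D\}$ into non-empty sets, so $m\leq D$. Moreover, $H_j$ acts (AU-)acylindrically, with general type factors, on $\X_j=\prod_{i\in I(H_j)}X_i$.
\end{prop}

\begin{proof}
The sets are non-empty by Lemma~\ref{lem:support}, and disjoint by Lemma~\ref{lem:rank1} applied to $H_j^0\norm H^0$. They cover $\{1,\dots,D\}$ because $H_1^0\cdots H_m^0$ has finite index in $\G_0$, and so is unbounded on every $X_i$, while $d(h_1\cdots h_mo,o)\leq\sum_j d(h_jo,o)$.

As $H_j$ normalizes $H_j^0$, it preserves $I(H_j)$. It therefore acts diagonally on $\X=\X_j\times Y$, where $Y$ is the product of the remaining factors (a point if there are none). The action on $\X_j$ has general type factors by Lemma~\ref{lem:support}, and the action on $Y$ has bounded orbits. Fix $p\in Y$ and put $c=\diam H_jp$. An element of $H_j$ that moves $x,y\in\X_j$ by at most $\e$ lies in $\set_{\e+c}((x,p),(y,p))$. Hence (AU-)acylindricity passes to $\X_j$.
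\end{proof}

\subsection{Removing the radical}

\begin{lemma}\label{lem:quotient}
Let $A\norm\G$ be finite. Then the factors of $\X_A$ are complete, separable, geodesic and hyperbolic, and $\G/A\to\Aut\X_A$ is (AU-)acylindrical with general type factors.
\end{lemma}

\begin{proof}
Write $x\mapsto\bar x$ for the projection $Z\to A\backslash Z$, and put $d(\bar x,\bar y)=\min_{a\in A}d(x,ay)$. The group $\G/A$ acts isometrically on $A\backslash Z$. The components of this space are the distinct images $A_i\backslash X_i$ of the $X_i$, so $\G/A$ acts on their product $\X_A$. The projection does not increase distances, and
\begin{equation}\label{eq:lift}
\text{given $x$ and $\bar y$, some lift $y$ of $\bar y$ has $d(x,y)=d(\bar x,\bar y)$.}
\end{equation}
Projecting geodesics and dense sets shows that each component is geodesic and separable. By \eqref{eq:lift}, a sequence whose consecutive distances are summable lifts to another such sequence, so each component is complete.

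\smallskip
\noindent\textbf{Claim 1: The factors are hyperbolic and of general type.}
Fix $o\in X_i$ and put $c=\diam A_io$. Then
\begin{equation}\label{eq:base}
d(o,x)-c\leq d(\bar o,\bar x)\leq d(o,x)\qquad\text{for all }x\in X_i.
\end{equation}
Given $\bar x,\bar y,\bar z\in A_i\backslash X_i$, choose a lift $y\in X_i$, and then lifts $x,z$ with $d(x,y)=d(\bar x,\bar y)$ and $d(y,z)=d(\bar y,\bar z)$. By \eqref{eq:base} and \eqref{eq:hyp},
\begin{align*}
\gp{\bar x}{\bar z}{\bar o}\geq\gp{x}{z}{o}-c&\geq\min\{\gp{x}{y}{o},\gp{y}{z}{o}\}-\delta-c\\
&\geq\min\{\gp{\bar x}{\bar y}{\bar o},\gp{\bar y}{\bar z}{\bar o}\}-\delta-c.
\end{align*}
So $A_i\backslash X_i$ is hyperbolic. By \eqref{eq:base} and equivariance, the projection changes distances within $\G_0o$ by at most $c$. The description of general type in terms of an orbit shows that $\G_0$ is still of general type.

\smallskip
\noindent\textbf{Claim 2: The action is (AU-)acylindrical.}
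Call $x\in\X$ a lift of $\bar x\in\X_A$ if every coordinate of $x$ projects to a coordinate of $\bar x$. Each point has at least one and at most $|A|^D$ lifts. Suppose that $d(\bar x,\bar y)\geq R(2\e)$, and fix lifts $x,y$. Then $d(x,y)\geq R(2\e)$.

Let $g\in\G$ move $\bar x$ and $\bar y$ by at most $\e$. The points $gx,gy$ lift $g\bar x,g\bar y$. Applying \eqref{eq:lift} in each coordinate gives lifts $x',y'$ of $\bar x,\bar y$ with $d(gx,x')\leq\e$ and $d(gy,y')\leq\e$. If $g$ and $h$ give the same pair $(x',y')$, then $h^{-1}g\in\set_{2\e}(x,y)$. So there are at most $|A|^{2D}\,|\set_{2\e}(x,y)|$ such elements $g$.
\end{proof}

\section{The Decomposition is Canonical}\label{sec:canonical}

A \emph{splitting} of a group $G$ is a finite index subgroup $L$ together with a decomposition $L=L_1\times\dots\times L_m$ into non-trivial subgroups. Its \emph{length} is $m$.

A group is \emph{ICC} if its non-trivial conjugacy classes are infinite, that is, if every finite index subgroup has trivial centralizer. This property passes to finite index subgroups and to direct factors, and it excludes non-trivial finite normal subgroups. Thus the factors in a splitting of an ICC group are infinite and ICC. Also, an infinite ICC group is strongly irreducible exactly when all its splittings have length $1$.

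\begin{theorem}\label{thm:algebra}
Let $G$ be an infinite ICC group whose splittings have bounded length, and let $F$ be the maximal length. Then $G$ has a splitting $G'=G_1\times\dots\times G_F$ into strongly irreducible groups such that, for every splitting $L=L_1\times\dots\times L_m$:
\begin{enumerate}
\item each $G_j\cap L$ is contained in one of the $L_k$;
\item if the $L_k$ are strongly irreducible, then $m=F$ and, after reordering, $L_j=G_j\cap L$. In particular, $L\leq G'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a splitting $H=H_1\times\dots\times H_F$. Let $V_i$ be the \emph{quasi-centralizer} of $H_i$, that is, the group of all $g\in G$ that centralize some finite index subgroup of $H_i$. Put
\[
G_j=\bigcap_{i\neq j}V_i,
\]
with $G_1=G$ if $F=1$. Then $H_j\leq G_j$. An element of $G_j\cap V_j$ centralizes a finite index subgroup of $G$, so $G_j\cap V_j=\{1\}$.

\smallskip
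\noindent\textbf{Claim 1: The $G_j$ form a splitting into strongly irreducible groups.}
Since $H\subset H_jV_j$ and $G_j\cap V_j=\{1\}$, we have $G_j\cap H=H_j$. So $H_j$ has finite index in $G_j$. Each $g\in G_j$ therefore commensurates $H_j$. It also commensurates $H_i$ for $i\neq j$, because it centralizes a finite index subgroup of $H_i$. As $V_i$ depends only on the commensurability class of $H_i$, the element $g$ normalizes every $V_i$, and hence every $G_i$.

Thus the $G_j$ normalize one another. The group generated by the $G_i$ with $i\neq j$ lies in $V_j$, and so meets $G_j$ trivially. It follows that the $G_j$ generate their direct product $G'$, which contains $H$. A splitting of some $G_j$ of length greater than $1$ would contradict the maximality of $F$.

\smallskip
\noindent\textbf{Claim 2: Property (1) holds.}
Let $g=l_1\cdots l_m\in G_j\cap L$, with $l_k\in L_k$. For $i\neq j$, the element $g$ centralizes a finite index subgroup of $H_i$, which we may take inside $L$. An element of $L$ that commutes with $g$ commutes with each component $l_k$, so $l_k\in V_i$. Hence $l_k\in G_j$, and
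\[
G_j\cap L=(G_j\cap L_1)\times\dots\times(G_j\cap L_m).
\]
Since $G_j$ is strongly irreducible, exactly one of these factors is non-trivial.

\smallskip
\noindent\textbf{Claim 3: Property (2) holds.}
The group $\prod_j(G_j\cap L)$ has finite index in $L$. By (1), those $G_j\cap L$ that lie in $L_k$ therefore form a splitting of $L_k$. If $L_k$ is strongly irreducible, there is exactly one of them. So $m=F$, and we may reorder so that $G_j\cap L\leq L_j$ for all $j$. For $i\neq j$, the group $L_j$ centralizes $L_i$, which contains $H_i\cap L$. Hence $L_j\leq V_i$ for all $i\neq j$, which says that $L_j\leq G_j$.
\end{proof}

\begin{cor}\label{cor:canonical}
In Theorem~\ref{thm:algebra}, the subgroup $G'$ is characteristic and its decomposition is strongly canonical. The groups $\prod_j\Aut(G_j)$ and $\prod_j\Out(G_j)$ are normal, of index at most $F!$, in $\Aut(G')$ and $\Out(G')$ respectively.
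\end{cor}

\begin{proof}
By (2), $\alpha(G')\leq G'$ for every $\alpha\in\Aut(G)$, so $G'$ is characteristic. By (1) with $L=G'$, each factor in a direct decomposition of $G'$ is the product of the $G_j$ that it contains. So the decomposition is canonical. A map $\varphi$ as in Definition~\ref{def:canonical} is an isomorphism, because its domain is ICC. Applying (2) to the groups $\varphi^{-1}(K_j)$ shows that the decomposition is strongly canonical.

Since the decomposition is canonical, $\Aut(G')$ permutes the $G_j$. The kernel of this action is $\prod_j\Aut(G_j)$, and it contains $\Inn(G')=\prod_j\Inn(G_j)$. Both inclusions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:support}, $\A$ is finite. The group $G=\G/\A$ is infinite and has trivial amenable radical. It is therefore ICC. Indeed, each finite index subgroup contains a normal one, $H$, and the centralizer of $H$ is trivial because it is normal and contains the center of $H$ with finite index.

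By Lemma~\ref{lem:quotient}, $G$ acts (AU-)acylindrically with general type factors on $\X_\A$, which has at most $D$ factors. By Proposition~\ref{prop:partition}, its splittings have length at most $D$. Take $\G'=G'$ and $\G_j=G_j$ from Theorem~\ref{thm:algebra}. Part (2) of that theorem gives items (3) and (4). Proposition~\ref{prop:partition} gives the actions in item (1), and Corollary~\ref{cor:canonical} gives the remaining assertions.
\end{proof}

We close with two remarks that compare conventions. Neither is used above.

\begin{remark}
Splittings account for all product decompositions up to virtual isomorphism. Suppose that a product $K_1\times\dots\times K_m$ of infinite groups is virtually isomorphic to an ICC group $G$. Then some finite index subgroup $M$ of the product has a homomorphism $\psi\colon M\to G$ with finite kernel and finite index image. The infinite groups $\psi(M\cap K_k)$ commute with one another and generate a finite index subgroup. This subgroup has trivial center, so they form a splitting. Hence $m\leq F$ when $G=\G/\A$. Taking $G=\G_j$ shows that $\G_j$ is not virtually isomorphic to a product of two infinite groups, which is Property (Irr) of \cite{BFS}.
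\end{remark}

\begin{remark}
The group $\G'$ may permute the factors of $\X_\A$, whereas the proof in \cite{BF24} looks for it among factor preserving subgroups. That version also follows. Suppose that $G=\G/\A$ is finitely generated, so that it has finitely many subgroups of each finite index. Its factor preserving subgroup then contains a characteristic subgroup $C\leq G$ of finite index. The group $U=\prod_j(\G_j\cap C)$ is characteristic, since $\Aut(G)$ permutes the $\G_j$. It satisfies (1)--(3), because by (4) Theorem~\ref{thm:main} applied to $U$ returns $U$ itself. So characteristic, factor preserving, finite index subgroups satisfying (1)--(3) exist, and finitely many of them have minimal index.
\end{remark}

\end{document}
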